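# Cutoff profiles for every conjugacy class and every deck of cards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We shuffle a deck of $n$ cards, with arbitrary multiplicities, by independent uniform elements of an arbitrary conjugacy class of $S_n$. We give one explicit asymptotic formula for the total variation distance to equilibrium. It holds uniformly over all classes, all times $t\ge3$, and all decks in which the number of cards outside the most common type tends to infinity. In particular, it removes the restrictions on cycle length and multiplicity from Shen's theorems on $k$-cycle shuffles with repeated cards. It also extends Teyssier's profile theorem for distinct cards to classes with few fixed points.

## 1. Introduction

A *deck* is a map $c:[n]\to[m]$ whose colour classes have sizes $l_1\ge\dots\ge l_m\ge1$. Let $\pi$ be the uniform law on the set of arrangements $\Omega=\{c\circ\sigma:\sigma\in S_n\}$.

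Let $\mathcal C\ne\{\mathrm{id}\}$ be a conjugacy class whose elements move exactly $k$ points. Let $g_1,g_2,\dots$ be independent and uniform in $\mathcal C$. Put
$$\sigma_t=g_1\cdots g_t,\qquad \omega_t=c\circ\sigma_t,\qquad d(t)=d_{TV}(\omega_t,\pi).$$
If $l_1=1$ there is a parity obstruction, and we instead take $\pi$ to be uniform on the coset of $A_n$ containing $\sigma_t$. Throughout,
$$q=1-k/n,\qquad p=q^t,\qquad \theta=np .$$
Thus $p$ is the probability that a given card is never moved.

### Previous results

**Equal multiplicities, $n=ml$.** For $k$-cycles, Shen [15] found a Poisson profile when $l$ is fixed and $k=o(n/\log n)$. He found a Gaussian profile when $l\to\infty$, $l=o(\log n)$ and $k\le n^{1-\varepsilon}$. For transpositions (with holding probability $1/n$), he then obtained the profile for all $m$ and $l$ [16], refining a cutoff theorem of Scarabotti [14]. The full range for $k$-cycles is posed as a problem in [16], and general conjugacy classes in [15].

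**Unequal multiplicities.** Profiles are known for special decks under transposition dynamics. Olesker-Taylor and Schmid [12] treat the two-colour Bernoulli–Laplace urn. Nestoridi and Olesker-Taylor [11] treat $s\asymp n$ distinct cards among $n-s$ identical ones. They conjecture a Gumbel profile for $1\ll s\ll n$.

**Distinct cards.** Cutoff is due to Diaconis and Shahshahani [4] for transpositions, and to Berestycki and Şengül [3] for classes with $k=o(n)$. The profile was found by Teyssier [17] for transpositions, and by Nestoridi and Olesker-Taylor [10] for $k$-cycles with $k=o(n)$. For classes with at least $\delta n$ fixed points, Olesker-Taylor, Teyssier and Thévenin [13] proved cutoff and Teyssier [18] proved the Poisson profile. A version of [13] gives the profile down to $n/(\log n)^{1/4}$ fixed points, and conjectures it for all classes with $\omega(\sqrt n)$ fixed points.

### New results

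Define
$$D(t)=d_{TV}\Big(\bigotimes_{i=2}^m \operatorname{Pois}\big(l_i^2/n+p\,l_i\big),\ \bigotimes_{i=2}^m \operatorname{Pois}\big(l_i^2/n\big)\Big),\qquad 
\Psi=\Psi(p)=\sum_{i=2}^m\min(np^2,\,p\,l_i).$$
The largest colour class is omitted from both expressions.

**Theorem 1.** *For every $\varepsilon>0$ there is $s_0$ with the following property. For every deck with $n-l_1\ge s_0$, every nontrivial conjugacy class, and every $t\ge3$,*
$$|d(t)-D(t)|\le\varepsilon .$$
*Moreover,*
$$1-e^{-\Psi/12}\le D(t)\le\sqrt{1-e^{-\Psi}}. \tag{1}$$

Neither hypothesis can be dropped. For the deck $(n-1,1)$ we have $d(t)=p+o(1)$, whereas $D(t)=1-e^{-p}+o(1)$. For distinct cards and fixed-point-free involutions we have $D(2)=0$, whereas $\sigma_2$ always has an even number of fixed points.

**Corollary 2.** *Consider any sequence of decks, classes and integer times $t\geq3$, with $n-l_1\to\infty$ and $q>0$.*

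*(a) Suppose $n=ml$ and all multiplicities equal $l$. Then*
$$d(t)=d_{TV}\Big(\operatorname{Pois}\big((1-\tfrac1m)(l+\theta)\big),\operatorname{Pois}\big((1-\tfrac1m)l\big)\Big)+o(1).$$
*Fix $\xi\in\mathbb R$. If $l\ge1$ is fixed and $t\log(1/q)=\log n+\xi+o(1)$, then*
$$d(t)\to d_{TV}(\operatorname{Pois}(l+e^{-\xi}),\operatorname{Pois}(l)).$$
*If $l\to\infty$ at any rate and $t\log(1/q)=\log n-\frac12\log l+\xi+o(1)$, then*
$$d(t)=2\Phi\Big(\tfrac12\sqrt{1-1/m}\;e^{-\xi}\Big)-1+o(1),$$
*where $\Phi$ is the standard normal distribution function.*

*(b) For an arbitrary deck, define the real number $t_*$ by $\Psi(q^{t_*})=1$. Then $d(t)\to1$ if $(t-t_*)\log(1/q)\to-\infty$, and $d(t)\to0$ if $(t-t_*)\log(1/q)\to+\infty$. There is cutoff at $t_*$ whenever $t_*\to\infty$.*

*(c) For the deck $(n-s,1,\dots,1)$ with $1\ll s\ll n$, if $t\log(1/q)=\log s+\xi+o(1)$, then $d(t)\to1-\exp(-e^{-\xi})$.*

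When $k=o(n/\log n)$, one may replace $\log(1/q)$ by $k/n$ in (a). So (a) contains both main theorems of [15]. Its case $l=1$ gives the profile conjectured in [13], because $\omega(\sqrt n)$ fixed points forces $t\ge3$. Part (c) gives the Gumbel profile predicted in [11], for the walk without holding and for every class.

We also enlarge the range of the approximation introduced by Jain and Sawhney [6]. To sample from $\nu_t$, choose $M\sim\operatorname{Pois}(\theta)$, conditioned on $M\le n-2$. Fix a uniform set of $M$ points. Permute the other points uniformly, subject to having the sign of $\sigma_t$.

**Theorem 3.** *Fix $\varepsilon\in(0,1/4)$. As $n\to\infty$, $d_{TV}(\sigma_t,\nu_t)\to0$, uniformly over all classes and all $t\ge2/\varepsilon$ with $p\le n^{-1/2-\varepsilon}$.*

This covers every $t\ge(\frac12+\varepsilon)\frac nk\log n$. The corresponding theorem in [15] covers $k$-cycles at times within $\frac n{2k}\log\log n$ of $\frac nk\log n$. It gives a rate of convergence there, which we do not.

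### Method

We do not estimate the eigenvalues of the walk. We split it as $\sigma_t=\tau g$ and condition on the cycle types of the two factors. A coarse character bound lets us replace the long cycles of $g$ by a uniform permutation. The Feller coupling then shows that $\sigma_t$ is nearly uniform outside a small invariant set (Proposition 8). Finally, we compute the likelihood ratio of the resulting arrangement. As in [15, 16], the relevant statistics count positions that show their original colour.

## 2. Tools

We write $(x)_j$ for the falling factorial, $C$ for absolute constants, and "whp" for "with probability $1-o(1)$". We use five known results.

**(T1)** (Larsen–Shalev [7, Theorem 1.1].) For $\sigma\in S_N$, let $\Sigma_j$ be the number of points in cycles of length at most $j$. Define $e_j$ by $N^{e_1+\dots+e_j}=\max(\Sigma_j,1)$, and set $E(\sigma)=\sum_j e_j/j$. Then
$$|\chi(\sigma)|\le\chi(1)^{E(\sigma)+o(1)}$$
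as $N\to\infty$, uniformly over $\sigma$ and irreducible characters $\chi$. Note that $E(\sigma)\le1/L$ if all cycles are longer than $L$. Also $E(\sigma)\le1-\eta/2$ if $\sigma$ has at most $N^{1-\eta}$ fixed points.

**(T2)** (Liebeck–Shalev [8].) For fixed $\eta>0$, $\sum_{\chi(1)>1}\chi(1)^{-\eta}\to0$, where the sum is over irreducible characters of $S_N$.

**(T3)** ([2, Corollary 2.C.2].) Let $(I_x)$ be indicators. Suppose that for each $x$ their conditional law given $I_x=1$ can be coupled with their unconditional law so that no other indicator increases. Then $X=\sum I_x$ satisfies
$$d_{TV}(X,\operatorname{Pois}(\mathbb EX))\le1-\operatorname{Var}X/\mathbb EX .$$

**(T4)** (Feller coupling; see [1].) Cut $1,\dots,N$ into intervals by starting a new interval at $i$ with probability $1/i$, independently. The interval lengths have the law of the cycle type of a uniform permutation.

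**(T5)** (Spectral gap of random transpositions [4].) For $\rho$ uniform in $S_n$ and any real function $F$,
$$\operatorname{Var}F(\rho)\le\frac1{2n}\sum_{y<z}\mathbb E\big[F(\rho\circ(y\,z))-F(\rho)\big]^2 .$$

## 3. Untouched points and short cycles

Let $U$ be the set of points fixed by all of $g_1,\dots,g_t$. We call these points *untouched*. Put $T=tk/n$, so that $T\le\log(1/p)$.

**Lemma 4.**

*(a) For $x\ne y$, we have $\mathbb P(\sigma_tx=x,\ x\notin U)\le2/n$ and $\mathbb P(\sigma_tx=y)\le1/(n-1)$.*

*(b) For $R\subset[n]$, the variable $|U\cap R|$ has mean $p|R|$ and variance at most $p|R|$. If $t\ge3$, its distance from $\operatorname{Pois}(p|R|)$ is at most $p+p^{2/3}\log(1/p)$, read as $0$ when $p=0$.*

*Proof.* Put $\tilde q=q-\frac{k}{n(n-1)}$. At each step a point stays put with probability $q$, and otherwise jumps to a uniform other point. Hence
$$\mathbb P(\sigma_tx=x)=\tfrac1n+(1-\tfrac1n)\tilde q^{\,t}\le p+\tfrac2n .$$
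Together with symmetry, this proves (a).

Part (b) is trivial if $q=0$. Otherwise $0\le\tilde q\le q$, and two given points are untouched with probability $p\tilde q^{\,t}$. For $X=|U\cap R|$ this gives
$$0\le 1-\frac{\operatorname{Var}X}{\mathbb EX}=p+(|R|-1)(q^t-\tilde q^{\,t})\le p+Tq^{t-1}.$$
The supports of the $g_j$ are independent uniform $k$-sets. To condition on $x\in U$, replace $x$, in each support containing it, by a uniform point outside that support. No other point becomes untouched, so (T3) applies. Finally, $q^{t-1}\le p^{2/3}$ for $t\ge3$. ∎

The next lemma uses path counting of the kind familiar from words in random permutations [9].

**Lemma 5.** *Let $t\ge2$, and let $L\geq1$ be an integer with $L^2(1+T)\le n/20$. The expected number of cycles of $\sigma_t$ of length at most $L$, not counting untouched points, is at most*
$$CL(1+T)^2(1+nq^{2t-2}).$$

*Proof.* Call the $t$ factors *layers*, and order them cyclically in the order in which they act. Follow a point of such a cycle through the layers, repeatedly. At each layer it *stays* or *jumps*. The motion is periodic, with period at most $Lt$, and it contains jumps.

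Let $y_a$ be the successive distinct positions, and let the jump $y_{a-1}\to y_a$ occur in layer $j_a$. Call the index $a$ a *turn* if $j_{a+1}=j_a$. At a turn, $y_a$ is fixed by the other $t-1$ layers.

Start at a turn if there is one, and anywhere otherwise. Proceed until a position repeats or the next turn is reached. This happens within one period. If a position repeats, keep only the part between its two occurrences. After reindexing we obtain a segment $y_0,\dots,y_b$ with no interior turn, of one of two types:

1. $y_0,\dots,y_{b-1}$ are distinct and $y_b=y_0$;
2. $y_0,\dots,y_b$ are distinct, and both ends are turns.

A segment together with its layers determines the cycle, so it suffices to count segments. The *pattern* of a segment consists of $j_1$ and the word in {stay, jump} from its first jump to its last. This word has length at most $Lt$.

Fix a pattern and positions. They impose at most $L+2$ constraints on each layer, including those from the two turns in type 2. Suppose the constraints on a layer are consistent and consist of $v$ fixed points and $u$ arcs forming $w$ disjoint paths. An element of $\mathcal C$ contains at most $(n-k)_v\,k^w$ labelled copies of this configuration. By conjugation invariance, the constraints hold with probability at most
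$$\frac{(n-k)_v\,k^w}{(n)_{v+u+w}}\le q^v\Big(\frac kn\Big)^w\Big(\frac\beta n\Big)^u,\qquad \beta=\Big(1-\frac{2L+4}n\Big)^{-2}. \tag{2}$$

Consecutive jumps of a segment lie in different layers. So the arcs in each layer are vertex-disjoint, with one exception. In type 1 with $j_b=j_1$, we have $b\ge3$, and the first and last arcs form a path on three distinct points.

Put $\kappa=\beta k/n$, and give each pattern the weight $\kappa^{\#\text{jumps}}q^{\#\text{stays}}$. Multiply (2) over the layers and sum over positions. There are at most $n^b$ choices of positions in type 1, and $n^{b+1}$ in type 2. The expected number of segments with a given pattern is therefore at most its weight times

- $1$, in type 1 with $j_b\ne j_1$;
- $n/k$, in type 1 with $j_b=j_1$;
- $nq^{2t-2}$, in type 2.

The words of any given length at most $Lt$ have total weight at most $(q+\kappa)^{Lt}\le e^{CL^2T/n}\le C$. Patterns begin and end with a jump, so their total weight is at most
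$$t\kappa+CLt^2\kappa^2\le CL(1+T)^2.$$
In the exceptional case the word has at most $L$ possible lengths. That case contributes at most $CtL\kappa^2\,n/k\le CLT$. ∎

## 4. The walk is uniform outside a small set

We regard a permutation of a subset of $[n]$ as fixing all other points.

**Lemma 6.** *Fix $\gamma\in(0,1)$. Let $|W|\le n^{1-\gamma}$ and $V=[n]\setminus W$. Let $\tau,h,u$ be independent, where:*

- *$\tau$ is uniform in a class of $S_n$ with at most $n^{1-\gamma}$ fixed points;*
- *$h$ is uniform in a class of $S_V$ whose cycles are all longer than $n^\gamma$;*
- *$u$ is uniform among the elements of $S_V$ with the sign of $h$.*

*Then $d_{TV}(\tau h,\tau u)\to0$, uniformly in $W$ and the two classes.*

*Proof.* Condition on the restriction $\tau|_W$. Let $\tau'$ be a conditionally independent copy of $\tau$. Let $\tau_0$ be a fixed member of the same class with this restriction. Then $\tau_0^{-1}\tau$ is an even element of $S_V$, so $\tau_0^{-1}\tau u$ has the law of $u$.

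In an irreducible representation of $S_V$ with character $\chi$, the Fourier transform of the law of $h$ is the scalar $\chi(h)/\chi(1)$. The Fourier transform of the law of $\tau_0^{-1}\tau$ has squared Hilbert–Schmidt norm $\mathbb E\chi(\tau^{-1}\tau')$. Apply Cauchy–Schwarz and Plancherel on $S_V$, as in [4], and average over $\tau|_W$. This gives
$$4\,d_{TV}(\tau h,\tau u)^2\le\mathbb E\sum_{\chi(1)>1}\chi(h)^2\,\frac{\chi(\tau^{-1}\tau')}{\chi(1)}. \tag{3}$$

Let $j=\lceil n^{1-\gamma/2}\rceil$. Let $\mathcal B$ be the event that $\tau$ and $\tau'$ agree on at least $4j$ points of $V$.

Off $\mathcal B$, the element $\tau^{-1}\tau'\in S_V$ has at most $|V|^{1-\gamma/3}$ fixed points, for large $n$. By (T1), each term in (3) is then at most $\chi(1)^{-\gamma/7}$. By (T2), their sum is $o(1)$.

To bound $\mathbb P(\mathcal B)$, condition on $\tau$ and put $B=[n]\setminus(W\cup\tau W)$. At most $5n^{1-\gamma}\le j$ points $y$ satisfy $y\notin B$, $\tau y\notin B$, or $\tau y=y$. So on $\mathcal B$, the permutations $\tau$ and $\tau'$ share at least $3j$ non-loop arcs inside $B$. Among these we can choose $j$ vertex-disjoint arcs.

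The conditional law of $\tau'$ is invariant under conjugation by $S_B$. Hence $\tau'$ contains $j$ specified disjoint arcs in $B$ with probability at most $(|B|)_j/(|B|)_{2j}\le(2/n)^j$. Thus
$$\mathbb P(\mathcal B)\le\binom nj(2/n)^j\le 2^j/j!.$$

The sum in (3) never exceeds $\sum_\chi\chi(h)^2$, which is the order of the centralizer of $h$ in $S_V$. Since $h$ has at most $n^{1-\gamma}$ cycles, this order is at most $n^{n^{1-\gamma}}$. Finally, $n^{n^{1-\gamma}}2^j/j!\to0$. ∎

**Lemma 7.** *Let $n\ge4$ and $|W|\le n/2$. Let $\varphi:W\to[n]$ be injective, and let $K\subset W$ be the union of its cycles. Fix a sign. Let $\sigma'$ and $\sigma''$ be uniform among the permutations of that sign extending $\varphi$ and $\varphi|_K$, respectively. Then their cycle types are within $C|W|(\log n)/n$ in total variation.*

*Proof.* First ignore the sign. Put $N=n-|K|$. The arcs of $\varphi$ divide $[n]\setminus K$ into $r=n-|W|$ directed paths, some of which are single points. Extensions of $\varphi$ correspond bijectively to permutations of these paths.

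Lay the paths along $1,\dots,N$ in uniformly random order. Say that the $i$th path starts at $x_i\ge i$ and has $\ell_i$ points. By (T4), the cycle lengths of $\sigma'$ outside $K$ are obtained by starting a new interval at each $x_i$ with probability $1/i$, independently. For $\sigma''$, we start one at each $x\in[N]$ with probability $1/x$.

Given the order, these choices can be coupled to agree except with probability at most
$$\sum_{i\le r}\Big(\frac1i-\frac1{x_i}\Big)+\sum_{x\notin\{x_i\}}\frac1x\ \le\ 2\sum_{x\notin\{x_i\}}\frac1x\ \le\ 2\sum_{i\le r}\frac{\ell_i-1}{i}.$$
Since $\mathbb E(\ell_i-1)\le|W|/r$, the expectation is at most $C|W|(\log n)/n$.

The sign is a function of the cycle type and is uniform under both laws. Conditioning on it therefore at most doubles the distance. ∎

**Proposition 8.** *Fix $\delta\in(0,1/2]$ and $0<\gamma\le\delta/10$. Suppose $T=O(\log n)$ and $t=t_1+t_2$, where $t_1\ge1$, $t_2\ge2$, and $p_i:=q^{t_i}\le n^{-\delta}$ for $i=1,2$. Then there is a random $\sigma_t$-invariant set $K\supset U$ with the following properties.*

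1. *The law of $(U,K,\sigma_t)$ is invariant under relabelling $[n]$.*
2. *We have $d_{TV}(\sigma_t,\sigma^*)\to0$, where $\sigma^*$ is conditionally uniform among the permutations that have the sign of $\sigma_t$ and agree with it on $K$.*
3. *Whp, $|K|\le n^{1-\gamma}$ and $|K\setminus U|\le n^{1+9\gamma}p_2^2$.*

*Proof.* Write $\sigma_t=\tau g$, where $\tau$ is the product of the first $t_1$ factors. Let $L=\lfloor n^\gamma\rfloor$. Let $W$ be the union of the cycles of $g$ of length at most $L$, and let $W'\subset W$ consist of the points not fixed by $g$. Define $K$ to be the union of the cycles of $\sigma_t$ contained in $W$. Then $K\supset U$, and property 1 holds.

By Lemmas 4 and 5 and Markov's inequality, whp
$$\operatorname{fix}(\tau)\le n^\gamma(1+np_1),\qquad |W|\le n^{3\gamma}(1+np_2),\qquad |W'|\le n^{3\gamma}(1+nq^{2t_2-2}). \tag{4}$$
Here we used $2t_2-2\ge t_2$. For large $n$, the first two bounds are at most $n^{1-\gamma}$.

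*Property 2.* Write $g=hg_W$ with $g_W\in S_W$ and $h\in S_{[n]\setminus W}$. Condition on $W$, on $g_W$, and on the classes of $h$ and $\tau$. On (4), Lemma 6 lets us replace $\tau hg_W$ by $\tau ug_W$ at a cost $o(1)$.

Given also $\tau$, the permutation $\sigma'=\tau ug_W$ is uniform among the extensions of $\sigma_t|_W$ with the sign of $\sigma_t$. By Lemma 7, the cycle types of $\sigma'$ and $\sigma^*$ are within $o(1)$. Their unconditional laws are both conjugation invariant, so $d_{TV}(\sigma',\sigma^*)=o(1)$.

*Property 3.* The first bound follows from $K\subset W$. For the second, let $Y\subset K\setminus U$ be a cycle of $\sigma_t$. If $\tau$ fixes $gY$ pointwise, then $\sigma_t=g$ on $Y$, so $Y$ is a cycle of $g$. There are therefore three cases.

First, $Y$ may be a common fixed point of $\tau$ and $g$ outside $U$. By Lemma 4(a), the expected number of these is at most
$$n\big[(p_1+2/n)(p_2+2/n)-p_1p_2\big]=o(1).$$

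For the other two cases, condition on $g$ and on the class of $\tau$, subject to (4).

Second, $Y$ may be a cycle of $g$ in $W'$ that $\tau$ fixes pointwise. The expected number of points on such cycles is at most
$$|W'|\big(\operatorname{fix}(\tau)/n\big)^2\le Cn^{5\gamma}\big(n^{-1}+p_1^2+nq^{2t-2}\big)\le Cn^{5\gamma}\big(n^{-2\delta}+np_2^2\big).$$

Third, $\tau$ may move a point of $gY$. For $x\in Y$, take the least $a\ge0$ such that $\tau$ moves $y=g\sigma_t^ax$. Then $y=g^{a+1}x$, and $y$ and $\tau y$ are distinct points of $W$. Each such $y$ accounts for at most $L$ points $x$, since $x$ lies on its $g$-cycle. The expected number of points in this case is at most
$$L|W|^2/(n-1)\le Cn^{7\gamma}(n^{-1}+np_2^2).$$

By Markov's inequality, whp $|K\setminus U|\le n^{8\gamma}(n^{-2\delta}+np_2^2)$. The left side is an integer and $n^{8\gamma-2\delta}\to0$, so property 3 follows. ∎

## 5. Two further lemmas

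The first lemma will show that $K\setminus U$ cannot be detected from the arrangement.

**Lemma 9.** *Consider a deck $c$ of $N$ cards with multiplicities $l_i$. Let $J$ be a uniform set of $Z$ positions. Let $\rho$ be a random permutation of $J$, with any conditional law given $J$. Given $(J,\rho)$, let $\omega$ be uniform among the arrangements equal to $c\circ\rho$ on $J$. Then*
$$d_{TV}(\omega,\pi)\le C\sqrt\eta,\qquad \eta=\frac1N\sum_{i\ge1}\min(Z^2,Zl_i),$$
*where $\pi$ is uniform on all arrangements of this deck.*

*Proof.* We may assume $Z\ge1$ and $\eta\le1/16$. Call colour $i$ *rare* if $l_i<2Z$. There are at most $2\eta N/Z\le N/8$ rare cards. The number $m'$ of other colours satisfies $m'\ge1$ and $m'Z^2\le\eta N$. At a cost of at most $2\eta$, condition on $J$ containing no position whose original colour is rare.

Let $A$ be the set of arrangements equal to $c\circ\rho$ on $J$. Let $(J',A')$ be an independent copy of $(J,A)$. The density $f$ of $\omega$ satisfies
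$$\mathbb E_\pi f^2=\mathbb E\big[\pi(A\mid A')/\pi(A)\big].$$
Suppose $A$ prescribes colour $i$ at $j_i$ positions, of which $o_i$ lie in $O=J\cap J'$. Then
$$\frac{\pi(A\mid A')}{\pi(A)}\le\frac{(N)_Z}{(N-Z)_{Z-|O|}}\prod_i\frac{(l_i)_{j_i-o_i}}{(l_i)_{j_i}}\le e^{3\eta}\prod_{x\in O}\frac{2N}{l_{c(\rho x)}} .$$
Any given $r$ positions lie in $J'$ with probability at most $(2Z/N)^r$. Since $\rho$ permutes $J$, the average of the last product over $J'$ is at most
$$\prod_{x\in J}\Big(1+\frac{4Z}{l_{c(\rho x)}}\Big)=\prod_{y\in J}\Big(1+\frac{4Z}{l_{c(y)}}\Big).$$
By Maclaurin's inequality, its average over $J$ is at most $(1+8Zm'/N)^Z\le e^{8\eta}$. Thus $\mathbb E_\pi f^2\le e^{11\eta}$, and Cauchy–Schwarz finishes the proof. ∎

The next proof follows Hoeffding's moment method [5], but allows non-Gaussian limits.

**Lemma 10.** *Let $b=b_n$ be real symmetric $n\times n$ matrices with zero row sums and uniformly bounded entries. Suppose*
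$$\sum_{x,y}b(x,y)^2=O(n),\qquad \max_x\sum_yb(x,y)^2=o(n).$$
*Let $X=\sum_xb(x,\sigma x)$ with $\sigma$ uniform in $S_n$. For each fixed $j$, the $j$th cumulant of $X$ is $\kappa_j+o(1)$, where $\kappa_j=n^{-1}\sum_{x,y}b(x,y)^j$.*

*Proof.* We have $\kappa_1=0$ and $\kappa_j=O(1)$. Expanding the power gives
$$\mathbb EX^r=\sum_P\frac1{(n)_{|P|}}\sum_{\substack{(x_B)\text{ distinct}\\(y_B)\text{ distinct}}}\ \prod_{B\in P}b(x_B,y_B)^{|B|},$$
where $P$ runs over the set partitions of $[r]$.

By inclusion–exclusion, the inner sum equals the unrestricted sum $n^{|P|}\prod_B\kappa_{|B|}$ plus a fixed linear combination of unrestricted sums in which some $x$-indices or some $y$-indices are identified. Each such sum is described by a bipartite multigraph with one edge for each block, and it factors over the components. A one-edge component contributes $O(n)$. We claim that a component with $e\ge2$ edges contributes $o(n^e)$.

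First sum over its vertices of degree one. A pendant edge with $|B|=1$ gives zero. One with $|B|\ge2$ gives a vector with $\ell^1$ norm $O(n)$ and $\ell^\infty$ norm $o(n)$, hence with $\ell^2$ norm $o(n)$. Every other edge is a matrix with $\ell^2$ norm $O(\sqrt n)$. Each remaining index occurs in at least two factors. Applying Cauchy–Schwarz one index at a time bounds the sum by the product of the $e$ norms. This proves the claim.

Hence $\mathbb EX^r=\sum_P\prod_{B\in P}\kappa_{|B|}+o(1)$. The lemma follows from the moment–cumulant formula. ∎

## 6. Proof of Theorem 1

Put $\mu_i=l_i^2/n$. The Hellinger affinity of the two Poisson products is
$$H=\exp\Big(-\frac12\sum_{i\ge2}\big(\sqrt{\mu_i+pl_i}-\sqrt{\mu_i}\big)^2\Big).$$
Each square lies between $\frac16\min(np^2,pl_i)$ and $\min(np^2,pl_i)$. The standard inequalities $1-H\le D(t)\le\sqrt{1-H^2}$ give (1).

It remains to show that $d(t)-D(t)\to0$ along every sequence with $s:=n-l_1\to\infty$ and $t\ge3$. We may pass to subsequences freely.

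We may also assume $l_1\ge2$. Indeed, for the deck $(2,1,\dots,1)$, the map $\sigma\mapsto c\circ\sigma$ is a bijection from either coset of $A_n$ onto $\Omega$. So this deck has exactly the same $d(t)$ as the deck of distinct cards. Their values of $D(t)$ differ by at most $p$, and by (1) both tend to $1$ if $p\ge n^{-1/2}$.

For an arrangement $\omega$, let
$$F_i=\#\{x:\ c(x)=\omega(x)=i\},\qquad\text{so that}\quad\mathbb E_\pi F_i=\mu_i .$$
After passing to a subsequence, we are in one of three cases.

### Case A: $\Psi\to\infty$

By (1), $D(t)\to1$. Also $\theta\ge\Psi\to\infty$. Put $w_1=0$ and $w_i=\min(1,\theta/l_i)$ for $i\ge2$. Let $X=\sum_iw_iF_i$.

Take $\omega=c\circ\sigma$, where $\sigma=\rho\sigma_0\rho^{-1}$ is uniform in the class of a permutation $\sigma_0$ with $1+(n-1)r$ fixed points. Then $\mathbb EF_i=\mu_i+rl_i(1-l_i/n)$. Since $l_i\le n/2$ for $i\geq2$,
$$\mathbb EX=\sum_iw_i\mu_i+\frac rp\,\Delta,\qquad \Delta:=\sum_iw_i\,p\,l_i(1-l_i/n)\ge\frac\Psi2 .$$

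Write $X=\sum_xa(\rho x,\rho\sigma_0x)$, where $a(x,y)=w_{c(x)}\mathbf 1\{c(x)=c(y)\}$. Composing $\rho$ with a transposition changes at most four terms. Each term is affected by at most $2n$ transpositions. So (T5) gives
$$\operatorname{Var}X\le16\sum_iw_i^2\,\mathbb EF_i\le16\,(1+|r|/p)\,\Psi .$$

Now condition on the conjugacy class of the random permutation. For $\sigma_t$, Lemma 4 gives $r/p\to1$ in probability. For a uniform permutation, $r/p\to0$ in probability. By Chebyshev's inequality, the event $\{X>\sum w_i\mu_i+\Delta/2\}$ has probability tending to $1$ under the walk and to $0$ under $\pi$. Hence $d(t)\to1$.

### Case B: $\Psi=O(1)$ and $np^2\to\infty$

Eventually every minimum in $\Psi$ equals $pl_i$, so $ps=O(1)$. Thus $p\to0$ and $s^2/n\to0$. Since $\sum_{i\ge2}\mu_i\le s^2/n$, we get $D(t)=1-e^{-ps}+o(1)$.

Let $R=\{x:c(x)\ne1\}$. Let $G$ be the set of arrangements showing colour $1$ throughout $R$. Then $\pi(G)\ge1-s^2/n$.

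The group $S_{[n]\setminus R}$ acts transitively on $G$. By conjugation invariance, it preserves the law of $\omega_t$. This law is therefore constant on $G$, and
$$d(t)=1-\mathbb P(\omega_t\in G)+o(1).$$
Now $\omega_t\in G$ exactly when $\sigma_tR\cap R=\emptyset$. By Lemma 4,
$$\mathbb P(\omega_t\in G)=\mathbb P(U\cap R=\emptyset)+O(s^2/n)=e^{-ps}+o(1).$$

### Case C: $\Psi=O(1)$ and $np^2=O(1)$

Here $\Psi_+:=\sum_{i\ge1}\min(np^2,pl_i)$ is also bounded.

Let $t^\circ$ be the least integer $\geq3$ with $q^{t^\circ}\le n^{-2}$. For $t\ge t^\circ$ we have $D(t)\le1/n$ and $d(t)\le d(t^\circ)$. The time $t^\circ$ itself falls under Case C. So we may assume $t\le t^\circ$, which gives $T\le3+2\log n$.

**Step 1: reduction to planted fixed points.** Take $t_1=\lfloor t/3\rfloor$. Then $t_2\ge2$, $p_1\le p^{1/5}$ and $p_2\le p^{2/3}$. Since $p=O(n^{-1/2})$, Proposition 8 applies with $\delta=1/11$ and $\gamma=1/110$. Whp, $|K|\le n^{1-\gamma}$ and
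$$Z:=|K\setminus U|\le\theta\, n^{9\gamma}p^{1/3}\le\theta\, n^{-1/20}.$$

Whp, $K$ misses two specified points of colour $1$. Left multiplication by their transposition then reverses the sign of $\sigma^*$, while preserving both $\sigma^*|_K$ and $c\circ\sigma^*$. So the sign condition does not affect the arrangement. Up to an error $o(1)$, the law of $\omega_t$ is therefore that of a uniform arrangement agreeing with $c\circ\sigma_t$ on $K$.

Condition on $U$ and $Z$. Then $K\setminus U$ is a uniform $Z$-subset of $[n]\setminus U$, and $\sigma_t$ permutes it. Apply Lemma 9 to the deck on $[n]\setminus U$. Whp its parameter satisfies $\eta\le2n^{-1/20}\Psi_+\to0$. So we may discard the constraints on $K\setminus U$.

By Lemma 4(b), we may also replace the law of $|U|$ by $\operatorname{Pois}(\theta)$. Hence the law of $\omega_t$ is within $o(1)$, in $\ell^1$, of
$$\sum_{S\subset[n]}\lambda(S)\,\pi(\,\cdot\mid A_S),\qquad \lambda(S)=\frac{e^{-\theta}\theta^{|S|}}{(n)_{|S|}},\qquad A_S=\{\omega:\ \omega=c\text{ on }S\}. \tag{5}$$
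The measure $\lambda$ has total mass $1-o(1)$. If $p=0$ we are done, so assume $p>0$.

**Step 2: the density.** Let $j_i$ be the number of points of colour $i$ in $S$, so that $\pi(A_S)=\prod_i(l_i)_{j_i}/(n)_{|S|}$. Put
$$w(S)=\prod_i\frac{(l_i)_{j_i}}{l_i^{\,j_i}}\in(0,1].$$
We claim that $e^{np^2/2}w(S)\to1$ in $\lambda$-probability.

By (T3), $d_{TV}(\operatorname{Bin}(n,p),\operatorname{Pois}(\theta))\le p$. So in proving the claim we may take the $j_i$ to be independent with laws $\operatorname{Bin}(l_i,p)$. Each term of $\Psi_+$ is at least $p^2\min(n,1/p)$, so $mp^2\to0$. Therefore
$$\mathbb E\sum_i\sum_{0\le a<j_i}(a/l_i)^2\le\sum_i\frac{\mathbb E[(j_i)_3+(j_i)_2]}{l_i^2}\le np^3+mp^2\to0 .$$
Taylor expansion now gives
$$-\log w(S)=\sum_i\frac{(j_i)_2}{2l_i}+o_{\mathbb P}(1).$$
The sum has mean $(n-m)p^2/2$. Its variance is at most $np^3+mp^2$, because $\operatorname{Var}\big((j_i)_2\big)\le4(l_ip)^3+2(l_ip)^2$. This proves the claim.

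The factor $e^{np^2/2}w(S)$ is bounded, so inserting it into (5) costs $o(1)$ in $\ell^1$. Put $z_i=\theta/l_i$. The resulting measure has $\pi$-density
$$f(\omega)=e^{np^2/2-\theta}\sum_{S:\,\omega\in A_S}\prod_iz_i^{\,j_i}=e^{np^2/2}\prod_{i\ge1}e^{-pl_i}(1+z_i)^{F_i}.$$
Let $Y_i\sim\operatorname{Pois}(\mu_i)$ be independent. The likelihood ratio of the two Poisson products is
$$\Lambda=\prod_{i\ge2}e^{-pl_i}(1+z_i)^{Y_i}.$$
Consequently,
$$1-d(t)=\mathbb E_\pi\min(1,f)+o(1),\qquad 1-D(t)=\mathbb E\min(1,\Lambda). \tag{6}$$

**Step 3: truncation and centring.** Note that $\mu_iz_i=pl_i$ and $\mu_iz_i^2=np^2$. Since $z_i\ge z_1$,
$$\Psi_+=\sum_ipl_i\min(1,z_i)\ge\theta\min(1,z_1).$$
Together with $z_1\le\theta$, this shows that $\theta z_1=O(1)$. Hence
$$z_1=O(1),\qquad \mu_1z_1^3=p\,\theta z_1\to0. \tag{7}$$

Fix a constant $B\ge\max(1,\sup z_1)$, and put $\alpha_i=\log(1+z_i)\,\mathbf 1\{z_i\le B\}$. We have $\sum_{z_i>B}\mu_i\le\Psi_+/B$. So replacing every $1+z_i$ by $e^{\alpha_i}$ changes each expectation in (6) by at most $\Psi_+/B$. Call the modified variables $f_B$ and $\Lambda_B$. We shall use the elementary bounds
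$$0\le z_i-\alpha_i\le\min(z_i,z_i^2),\qquad \alpha_i^2\le\min(z_i,z_i^2). \tag{8}$$

Put
$$X=\sum_{i\ge1}\alpha_i(F_i-\mu_i),\qquad X'=\sum_{i\ge2}\alpha_i(Y_i-\mu_i),\qquad \zeta=\sum_{i\ge2}\mu_i(\alpha_i-z_i).$$
By (8), $|\zeta|\le\Psi$. By (7), $\mu_1(\alpha_1-z_1+z_1^2/2)\to0$. Therefore
$$\log f_B=X+\zeta+o(1),\qquad \log\Lambda_B=X'+\zeta. \tag{9}$$

**Step 4: comparison of $X$ and $X'$.** Define $a(x,y)=\alpha_{c(x)}\mathbf 1\{c(x)=c(y)\}$. Let $r_x$ be the mean of row $x$, and let $\bar r$ be the overall mean. Put
$$b(x,y)=a(x,y)-r_x-r_y+\bar r.$$
Under $\pi$ we have $X=\sum_xb(x,\sigma x)$, with $\sigma$ uniform.

If $c(x)=i$, then $r_x=p\alpha_i/z_i$. By (8), $0\le r_x\le p$ and $\sum_x(p-r_x)\le\Psi_+$. Thus both $\sum_xr_x^2$ and $n\bar r^2$ equal $np^2+O(p)$. By (7), $\mu_1\alpha_1^2=np^2+o(1)$. It follows that
$$\frac1n\sum_{x,y}b(x,y)^2=\sum_{i\ge1}\mu_i\alpha_i^2-2\sum_xr_x^2+n\bar r^2=\sum_{i\ge2}\mu_i\alpha_i^2+o(1).$$
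This cancellation is what removes the largest colour from $D(t)$. By (8), the last sum is at most $\Psi$.

We have $|b-a|\le2p$ entrywise. So for fixed $j\ge3$, $|b^j-a^j|=O\big(p(a^2+b^2)\big)$ entrywise. Using (7) again, we obtain for every fixed $j\ge2$
$$\frac1n\sum_{x,y}b(x,y)^j=\sum_{i\ge2}\mu_i\alpha_i^j+o(1). \tag{10}$$

The entries of $b$ are bounded, and its row sums vanish. For $c(x)=i$,
$$\sum_yb(x,y)^2\le2l_i\alpha_i^2+8np^2\le2\theta+O(1)=o(n).$$
So Lemma 10 applies.

The sum on the right of (10) is the $j$th cumulant of $X'$, and it is at most $\Psi B^{j-2}$. Every subsequence has a further subsequence along which all these cumulants and $\zeta$ converge. The limiting moments have a finite moment generating function, so they determine a unique law. By the method of moments, both $X$ and $X'$ converge to that law.

The function $x\mapsto\min(1,e^x)$ is bounded and continuous. So (9) gives
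$$\mathbb E_\pi\min(1,f_B)-\mathbb E\min(1,\Lambda_B)\to0 .$$
By (6), $\limsup|d(t)-D(t)|\le2\sup\Psi_+/B$. Letting $B\to\infty$ completes the proof of Theorem 1. ∎

## 7. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* When $l_2=\dots=l_m$, the Poisson likelihood ratio depends only on the sum of the coordinates. So $D(t)$ is the distance between the laws of the two sums. This gives the first formula in (a), and the case of fixed $l$.

For $\mu\to\infty$ and bounded $z\geq0$, the central limit theorem applied to the log-likelihood ratio gives
$$d_{TV}\big(\operatorname{Pois}(\mu+z\sqrt\mu),\operatorname{Pois}(\mu)\big)=2\Phi(z/2)-1+o(1).$$
Take $\mu=(1-1/m)l$ and $z=\sqrt{1-1/m}\,e^{-\xi}+o(1)$ to finish (a).

In (c), the same reduction gives
$$D(t)=d_{TV}\big(\operatorname{Pois}(s/n+ps),\operatorname{Pois}(s/n)\big)=1-e^{-ps}+o(1),$$
and $ps\to e^{-\xi}$.

For (b), we have $\Psi(\lambda p)\ge\lambda\Psi(p)$ for $\lambda\ge1$. So $\Psi(q^t)$ tends to $\infty$ or $0$ in the two stated regimes, and (1) applies. Moreover, $\Psi(p)\ge\min(np^2,p(n-l_1))$, so $q^{t_*}\to0$. Hence the window $1/\log(1/q)$ is $o(t_*)$. ∎

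*Proof of Theorem 3.* We argue along subsequences. Suppose first that $\theta\to0$. Then $\nu_t$ is within $o(1)$ of the uniform law on its coset. So is $\sigma_t$, by Theorem 1 for distinct cards.

Otherwise we may assume that $\theta$ is bounded below, so $T\le\log(1/p)=O(\log n)$. Take $t_1=\lfloor\varepsilon t\rfloor\ge\varepsilon t/2$. Then
$$p_1\le n^{-\varepsilon/4},\qquad p_2\le p^{1-\varepsilon}\le n^{-1/2-\varepsilon/4}.$$
Apply Proposition 8 with $\delta=\varepsilon/4$ and $\gamma=\varepsilon/40$. Since $n^{1+9\gamma}p_2^2\to0$, we have $K=U$ whp. Given its size, $U$ is a uniform set. By Lemma 4(b), its size is within $o(1)$ of $\operatorname{Pois}(\theta)$. Hence $d_{TV}(\sigma^*,\nu_t)\to0$, and the theorem follows. ∎

## References

1. R. Arratia, A. D. Barbour, S. Tavaré, *Logarithmic Combinatorial Structures: A Probabilistic Approach*, EMS, 2003.
2. A. D. Barbour, L. Holst, S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
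3. N. Berestycki, B. Şengül, Cutoff for conjugacy-invariant random walks on the permutation group, *Probab. Theory Related Fields* 173 (2019).
4. P. Diaconis, M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981).
5. W. Hoeffding, A combinatorial central limit theorem, *Ann. Math. Statist.* 22 (1951).
6. V. Jain, M. Sawhney, Hitting time mixing for the random transposition walk, arXiv preprint, 2024.
7. M. Larsen, A. Shalev, Characters of symmetric groups: sharp bounds and applications, *Invent. Math.* 174 (2008).
8. M. Liebeck, A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, *J. Algebra* 276 (2004).
9. A. Nica, On the number of cycles of given length of a free word in several random permutations, *Random Structures Algorithms* 5 (1994).
10. E. Nestoridi, S. Olesker-Taylor, Limit profiles for reversible Markov chains, *Probab. Theory Related Fields* 182 (2022).
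11. E. Nestoridi, S. Olesker-Taylor, Limit profiles for projections of random walks on groups, arXiv preprint, 2022.
12. S. Olesker-Taylor, D. Schmid, Limit profile for the Bernoulli–Laplace urn, arXiv preprint, 2024.
13. S. Olesker-Taylor, L. Teyssier, P. Thévenin, Sharp character bounds and cutoff for symmetric groups, arXiv:2503.12735.
14. F. Scarabotti, Time to reach stationarity in the Bernoulli–Laplace diffusion model with many urns, *Adv. in Appl. Math.* 18 (1997).
15. J. Shen, The $k$-cycle shuffling with repeated cards, arXiv:2603.27433.
16. J. Shen, The cutoff profile for random transpositions on repeated cards in the full range of parameters, arXiv:2604.23890.
17. L. Teyssier, Limit profile for random transpositions, *Ann. Probab.* 48 (2020).
18. L. Teyssier, Cutoff profiles for conjugacy invariant random walks on symmetric groups, arXiv:2605.28770.
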